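\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Pin}{\succ^{\mathrm{in}}}
\newcommand{\Pineq}{\succeq^{\mathrm{in}}}
\newcommand{\Pout}{\succ^{\mathrm{out}}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Efficiency for Major Transition Exchange under Distributional and Dual Priority-respecting Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many exchange markets, an agent can move only with the consent of both the institution she leaves and the one she joins. Cheng, Yu and Zheng (2025) study such a market, in which students change majors subject to floors, ceilings, and two priorities at each major. Their main theorem states that two mechanisms, each running two cycle-finding processes in turn, are constrained Pareto efficient. We give a short, self-contained proof of the full theorem. From a supposed Pareto improvement we read off one set of majors. A head count shows that no improved student enters this set, while the priorities force one to enter it. This single argument covers both mechanisms. It needs no classification of majors, no structure theorem for Pareto improvements, and no separate analysis of the two stages.
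\end{abstract}

\end{frontmatter}

\section{Introduction}

At many Chinese universities, a student who wishes to change her major needs two approvals: her current major must release her, and the new one must admit her. Each major issues the two approvals according to two separate rankings, and must keep its enrollment between a floor and a ceiling. Efficiency is delicate under these rules, because approving one student obliges a major to approve everyone ranked above her.

\citet{CYZ2025} model this market and propose two mechanisms for it. Both start from an outcome with \textit{eligibility maximization (EM)}, at which no major can issue further approvals without breaking its own constraints. Both then carry out exchange cycles through a transfer-in process (TiE) and a transfer-out process (ToE), and they differ only in which process comes first. The main result of that paper is that the mechanisms are efficient.

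The original proof has four layers. It divides the majors into overdemanded, underdemanded and balanced ones (Lemma~1 there). It establishes four properties of every Pareto improvement of an EM outcome, among them that each major keeps its size (Proposition~3). It shows that the first stage exhausts the gains of students at overdemanded majors (Proposition~7). Finally, it runs a second argument through the second stage for the remaining students (Theorem~1).

We replace these layers with one argument about one set. Suppose that the final outcome can be improved. Every improved student lacked an approval at the start, and by symmetry we may assume that one of them lacked admission. Let $S$ be the set of majors that initially refused to admit some improved student. These majors are full and no improved student leaves $S$, so no improved student enters $S$. Yet the first major of $S$ to drop out of the TiE process points to an improved student who does enter $S$. The argument is the same whether the TiE process runs first or second. Apart from the definitions, it uses only two elementary lemmas, each proved in one paragraph.

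\textbf{Related literature.}
The closest work is \citet{CYZ2025}, whose proof is the only earlier one we know. The model, the mechanisms and the statements below are theirs. We also keep two ideas from their proof: the local consequence of EM in our Lemma~\ref{lem:EM}, and the observation that the student to whom a first-removed major points is forced to transfer. Our contribution is the choice of the set $S$, which lets one aggregate count replace their Proposition~3, and the reduction of both stages of both mechanisms to a single case. The symmetry behind this reduction is implicit in their parallel treatment of the two processes.

Both halves of the argument have precedents. Examining the earliest agent to leave an algorithm is the standard way to analyze Gale's top trading cycles \citep{SS1974}. \citet{EE2008} use a head count to show that improving a stable matching only reshuffles occupied seats. \citet{TY2014} simplify the mechanism of \citet{K2010} by repeatedly removing schools whose students cannot be improved, much as the two processes here remove majors. For related models of balanced exchange, see \citet{DU2019}, \citet{CTT2022} and \citet{KK2025}. No result from any of these papers is used in our proofs.

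The paper proceeds as follows. Section~2 sets up the model and its symmetry. Section~3 illustrates the argument with an example. Section~4 treats eligibility maximization. Section~5 defines the mechanisms and states the theorem. Section~6 concludes. All proofs are in the Appendix.

\section{Model}

Let $I$ and $M$ be finite sets of students and majors. Student $i$ is enrolled in her initial major $\omega_i$ and applies to a major $\alpha_i\neq\omega_i$, which she prefers. Major $m$ has a strict transfer-out priority $\Pout_m$ on $\omega_m=\{i\mid \omega_i=m\}$ and a strict transfer-in priority $\Pin_m$ on $\alpha_m=\{i\mid\alpha_i=m\}$. Its enrollment must lie between an integer floor $\underline q_m\le|\omega_m|$ and an integer ceiling $\overline q_m\ge|\omega_m|$.

An \textbf{outcome} is a pair $(E,A)$ of subsets of $I$. Students in $E$ hold transfer-out eligibility, and students in $A$ hold transfer-in eligibility. Those in $E\cap A$ are \textbf{transferable} and move to their applied majors, while all others stay. For $X\subseteq I$, write
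\[
n_m(X)=|X\cap\alpha_m|-|X\cap\omega_m|,
\]
and call $n_m(E\cap A)$ the \textbf{net inflow} of $m$ at $(E,A)$. With $\ell_m=\underline q_m-|\omega_m|$ and $u_m=\overline q_m-|\omega_m|$, the \textbf{distributional constraints} of $m$ read
\[
\ell_m\le n_m(E\cap A)\le u_m .
\]
We allow arbitrary integers $\ell_m\le 0\le u_m$. Major $m$ is \textit{at its ceiling} when its net inflow equals $u_m$.

An outcome respects the \textbf{dual priority} of $m$ if $E\cap\omega_m$ is a top segment of $\Pout_m$ and $A\cap\alpha_m$ is a top segment of $\Pin_m$. Here a top segment is a set, possibly empty, that contains everyone ranked above any of its members. An outcome is \textbf{permissible} if it respects the distributional constraints and the dual priority of every major. A permissible outcome $(E,A)$ is \textbf{Pareto efficient} if no permissible $(E',A')$ satisfies $E\cap A\subsetneq E'\cap A'$.

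The \textbf{mirror} of a problem reverses every application. It interchanges $\omega$ with $\alpha$ and $\Pout$ with $\Pin$, and replaces $(\ell_m,u_m)$ with $(-u_m,-\ell_m)$. An outcome $(E,A)$ corresponds to the outcome $(A,E)$ of the mirror. This correspondence keeps the transferable students and negates all net inflows, so it preserves permissibility and Pareto efficiency.

\section{A Motivating Example}

The following example shows what stands in the way of a Pareto improvement.

\begin{example}\label{ex:main}
There are four majors and four students. The table lists priorities from highest to lowest.
\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
Major & $(\underline q_m,\overline q_m)$ & $\Pout_m$ & $\Pin_m$\\\hline
$m_1$ & $(1,1)$ & $i_1$ & $i_3,i_2$\\\hline
$m_2$ & $(1,1)$ & $i_2$ & $i_1$\\\hline
$m_3$ & $(0,2)$ & $i_3,i_4$ & $-$\\\hline
$m_4$ & $(0,1)$ & $-$ & $i_4$\\\hline
\end{tabular}
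\end{center}
\end{example}

At the permissible outcome $(I,\{i_4\})$, only $i_4$ transfers. Suppose we try to let $i_1$ and $i_2$ swap majors as well. The two majors in $S=\{m_1,m_2\}$ are full and nobody applies to leave $S$, so nobody can enter $S$. However, $m_1$ cannot admit $i_2$ without admitting $i_3$, and $m_3$ cannot release $i_4$ without releasing $i_3$. Student $i_3$ is therefore forced to enter $S$, and the attempt fails.

Our proof shows that every attempt to improve the output of either mechanism fails in this way, in the problem itself or in its mirror.

\section{Eligibility Maximization}

In this section, we record the one property of EM outcomes that the proof needs, and confirm that such outcomes exist.

\subsection{Eligibility Maximization and a Local Property}

An \textit{expansion} by major $m$ adds members of $\omega_m$ to $E$, members of $\alpha_m$ to $A$, or both, with at least one addition. An outcome has \textbf{eligibility maximization (EM)} if every expansion by any major violates that major's own distributional constraints or dual priority. This property is also preserved by the mirror.

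Under EM, a major that refuses an applicant is full and holds none of its own students back. Formally,

\begin{lemma}\label{lem:EM}
Let $(E,A)$ be a permissible EM outcome. If $\alpha_m\not\subseteq A$, then $m$ is at its ceiling and $\omega_m\subseteq E$.
\end{lemma}

\subsection{A Mechanism with Eligibility Maximization}

Call $m$ \textbf{transfer-in expandable} if $\alpha_m\not\subseteq A$ and either the highest-ranked student in $\alpha_m\setminus A$ lies outside $E$, or $m$ is below its ceiling.

\begin{center}
\textbf{The EM mechanism}
\end{center}
Start from $(E,A)=(I,\emptyset)$ and repeat the following step.
\begin{itemize}
\item If some majors are transfer-in expandable, each such major $m$ adds the highest-ranked student in $\alpha_m\setminus A$ to $A$.
\item Otherwise, each major $m$ below its floor deletes the lowest-ranked student in $E\cap\omega_m$ from $E$. If no major is below its floor, stop.
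\end{itemize}

\begin{proposition}\label{prop:EM}
In every problem, the EM mechanism stops at a permissible EM outcome.
\end{proposition}

Proposition~\ref{prop:EM} only supplies an input for the mechanisms of the next section. The efficiency proof does not use it.

\section{Efficiency-adjusted EM Mechanisms}

In this section, we define the two processes, combine them into the two mechanisms, and state the theorem.

\subsection{Processes for Finding Exchangeable Cycles}

\begin{center}
\textbf{The TiE process}
\end{center}
Start from a permissible outcome $(E,A)$, and let $J=M$ be the set of remaining majors. Repeat the following step until $J$ is empty.

Each $m\in J$ points to the $\Pin_m$-highest student in $\alpha_m\cap(E\setminus A)$, if there is one. Call $m$ \textbf{stuck} if it points to nobody, or to a student whose initial major is outside $J$.
\begin{itemize}
\item[(a)] If some majors are stuck, remove them all from $J$. Each of them, say $m$, revokes the transfer-out eligibility of every student in $\omega_m$ who is not ranked weakly above some transferable student in $\omega_m$.\footnote{\citet{CYZ2025} state this rule through the lowest-ranked transferable student in $\omega_m$. When there is none, their worked example revokes all transfer-out eligibility at $m$, as does the wording here.}
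\item[(b)] Otherwise, send each $m\in J$ to the initial major of the student to whom it points. This map from $J$ to itself has at least one cycle, and its cycles are disjoint. Each major on a cycle grants transfer-in eligibility to the student to whom it points and to all applicants ranked above her.
\end{itemize}

The \textbf{ToE process} is the TiE process run in the mirror. Thus $m$ points to the $\Pout_m$-highest student in $\omega_m\cap(A\setminus E)$, removed majors revoke transfer-in eligibility, and majors on cycles grant transfer-out eligibility.

\begin{lemma}\label{lem:steps}
Both processes terminate. Each of their steps preserves permissibility, leaves every net inflow unchanged, and keeps every transferable student transferable.
\end{lemma}

\subsection{The Two Mechanisms}

Each mechanism takes a permissible EM outcome as input. The \textbf{EAEM-TiE mechanism} applies the TiE process to it, and then the ToE process to the result. The \textbf{EAEM-ToE mechanism} applies them in the opposite order. The mirror turns a run of one mechanism into a run of the other.

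The ToE process never deletes a student from $E$ or adds one to $A$. We can therefore read the following facts off the rules.

\begin{remark}\label{rem:rules}
Throughout a run of either mechanism:
\begin{itemize}
\item[(a)] a student can lose transfer-out eligibility only at the step of the TiE process that removes her initial major;
\item[(b)] a student can gain transfer-in eligibility only during the TiE process, before the step that removes her applied major.
\end{itemize}
\end{remark}

We can now state the main result, which comprises Theorems~1 and~2 of \citet{CYZ2025}.

\begin{theorem}\label{thm:main}
The EAEM-TiE and EAEM-ToE mechanisms are efficient. That is, for every problem and every permissible EM outcome taken as input, each produces a permissible and Pareto efficient outcome.
\end{theorem}

We return to Example~\ref{ex:main}, where the EM mechanism yields $(I,\{i_4\})$. The TiE process first removes $m_3$ and $m_4$. Student $i_3$ keeps her transfer-out eligibility because she outranks $i_4$. Next it removes $m_1$, which points to $i_3$, and finally $m_2$. The result is $(\{i_3,i_4\},\{i_4\})$, which the ToE process leaves unchanged. The student forced to enter $S=\{m_1,m_2\}$ in Section~3 is exactly the one to whom the first-removed major of $S$ points.

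\subsection{Discussion}

The two steps in the proof of Theorem~\ref{thm:main} apply unchanged when the TiE process is run alone from a permissible EM outcome $(E^\circ,A^\circ)$. They show that any student who gains from a permissible Pareto improvement of its output lies in $A^\circ$, and hence outside $E^\circ$. The TiE process alone is therefore efficient when $E^\circ=I$. By symmetry, the ToE process alone is efficient when $A^\circ=I$. These are the cases that arise in the discussion by \citet{CYZ2025} of programs with no floors, with no ceilings, or with fixed enrollments.

\section{Conclusion}

The efficiency of both major transition mechanisms comes down to two facts about one set of majors. Eligibility maximization prevents any improved student from entering the set, and the removal rule forces one to enter it. Because the set is chosen from the supposed improvement, there is no need to describe Pareto improvements in general or to follow the two stages separately.

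\begin{thebibliography}{8}

\bibitem[Cheng et~al.(2025)]{CYZ2025}
Cheng, Y., Yu, J., Zheng, L., 2025. Efficient major transition exchange under distributional and dual priority-respecting constraints. arXiv:2504.12727.

\bibitem[Combe et~al.(2022)]{CTT2022}
Combe, J., Tercieux, O., Terrier, C., 2022. The design of teacher assignment: Theory and evidence. \textit{Review of Economic Studies} 89, 3154--3222.

\bibitem[Dur and \"Unver(2019)]{DU2019}
Dur, U.M., \"Unver, M.U., 2019. Two-sided matching via balanced exchange. \textit{Journal of Political Economy} 127, 1156--1177.

\bibitem[Erdil and Ergin(2008)]{EE2008}
Erdil, A., Ergin, H., 2008. What's the matter with tie-breaking? Improving efficiency in school choice. \textit{American Economic Review} 98, 669--689.

\bibitem[Kamada and Kojima(2025)]{KK2025}
Kamada, Y., Kojima, F., 2025. Efficient iBF: Balanced integration of fragmented matching markets for welfare improvement. Working Paper UTMD-090, University of Tokyo Market Design Center.

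\bibitem[Kesten(2010)]{K2010}
Kesten, O., 2010. School choice with consent. \textit{Quarterly Journal of Economics} 125, 1297--1348.

\bibitem[Shapley and Scarf(1974)]{SS1974}
Shapley, L., Scarf, H., 1974. On cores and indivisibility. \textit{Journal of Mathematical Economics} 1, 23--37.

\bibitem[Tang and Yu(2014)]{TY2014}
Tang, Q., Yu, J., 2014. A new perspective on Kesten's school choice with consent idea. \textit{Journal of Economic Theory} 154, 543--561.

\end{thebibliography}

\appendix

\section{Proofs}

\noindent\textbf{Proof of Lemma~\ref{lem:EM}}:
Let $a$ be the highest-ranked student in $\alpha_m\setminus A$. Adding $a$ to $A$ respects the dual priority of $m$. It raises the net inflow of $m$ by one if $a\in E$, and leaves it unchanged otherwise. Since EM rules out this expansion, $a\in E$ and $m$ is at its ceiling. If $\omega_m\not\subseteq E$, the same argument in the mirror shows that the highest-ranked student $e$ in $\omega_m\setminus E$ lies in $A$. Adding $a$ to $A$ and $e$ to $E$ together then respects the dual priority of $m$ and leaves its net inflow unchanged, contrary to EM.
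\qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:EM}}:
A major below its floor has negative net inflow, so it has an eligibility to revoke. Every step preserves all dual priorities and either enlarges $A$ or shrinks $E$. Hence the mechanism stops, with all floors met. Since $A$ only grows and $E$ only shrinks, the actions of other majors never raise the net inflow of $m$. An action of $m$ itself raises it by at most one, and only when $m$ is below its ceiling. So the ceilings hold throughout, and the output is permissible.

Now consider an expansion of the output by $m$ that respects its dual priority. If $m$ never revoked, then $\omega_m\subseteq E$, so the expansion only admits applicants, among them the highest-ranked one outside $A$. As $m$ is not transfer-in expandable, this applicant lies in $E$ and $m$ is at its ceiling, so the ceiling is violated. Otherwise, consider the last step at which $m$ revoked. At the start of that step, $m$ was below its floor but not transfer-in expandable, so $\alpha_m\subseteq A$ from then on. The expansion therefore only restores transfer-out eligibility, and it restores at least the one revoked at that step. The other majors have not raised the net inflow of $m$ since the start of that step, so the floor is violated.
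\qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:steps}}:
By the mirror, it suffices to treat the TiE process. A step of type (a) cuts some sets $E\cap\omega_m$ down to top segments and does not change $E\cap A$. A step of type (b) extends some sets $A\cap\alpha_m$ to longer top segments. Among the students newly admitted by a major, only the one to whom it points lies in $E$. So each major on a cycle gains that student and loses the one to whom its predecessor points, and nobody else moves. Finally, every step shrinks $J$ or enlarges $E\cap A$, so the process terminates.
\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}}:
Run either mechanism, with input $(E^\circ,A^\circ)$, and let $T$ be the set of students transferable at the output. By Lemma~\ref{lem:steps}, the output is permissible and has the same net inflows as the input, and $T$ contains everyone who is transferable at any point of the run.

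Suppose that a permissible outcome $(E',A')$ satisfies $T\subsetneq E'\cap A'$, and let $D=(E'\cap A')\setminus T$. As $D$ is nonempty and disjoint from $E^\circ\cap A^\circ$, we have $D\not\subseteq A^\circ$ or $D\not\subseteq E^\circ$. The mirror interchanges these two cases, as well as the two mechanisms. Since we are treating both mechanisms, we may assume that $D\not\subseteq A^\circ$. Then
\[
S=\{\alpha_i\mid i\in D\setminus A^\circ\}
\]
is nonempty. By Lemma~\ref{lem:EM}, every $m\in S$ has $n_m(T)=n_m(E^\circ\cap A^\circ)=u_m$ and $\omega_m\subseteq E^\circ$. Say that student $i$ \textit{enters} $S$ if $\omega_i\notin S$ and $\alpha_i\in S$, and \textit{leaves} $S$ if $\omega_i\in S$ and $\alpha_i\notin S$.

\smallskip
\underline{Step 1: No student in $D$ enters $S$.}
If $i\in D$ and $\omega_i\in S$, then $i\in E^\circ$, so $i\notin A^\circ$, and so $\alpha_i\in S$. Thus no student in $D$ leaves $S$, and the number who enter it is
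\[
\sum_{m\in S}n_m(D)=\sum_{m\in S}\bigl(n_m(E'\cap A')-u_m\bigr)\le 0 .
\]

\underline{Step 2: Some student in $D$ enters $S$.}
Consider the first step of the TiE process that removes a major $m\in S$. Let $(E,A)$ and $J$ be the outcome and the set of remaining majors at the start of this step, so that $S\subseteq J$. Choose $i\in D$ with $\alpha_i=m$. By Step~1, $\omega_i\in S$. Hence $i\in E^\circ$, and Remark~\ref{rem:rules}(a) gives $i\in E$. Since $i\notin T$, we have $i\in E\setminus A$. Therefore $m$ points to some $j\in E\setminus A$ with $j\Pineq_m i$. As $m$ is stuck, $\omega_j\notin J$, so $j$ enters $S$. It remains to check that $j\in D$:
\begin{itemize}
\item $j\in A'$, because $j\Pineq_m i$ and $i\in A'$.
\item $j\in E'$, because $j$ kept her transfer-out eligibility when $\omega_j$ was removed, so that $\omega_j$ ranks her weakly above some student in $T\subseteq E'$.
\item $j\notin T$, because $j\notin A$ and, by Remark~\ref{rem:rules}(b), she cannot gain transfer-in eligibility at this step or later.
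\end{itemize}
This contradicts Step~1, so the output is Pareto efficient.
\qed

\end{document}
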